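\documentclass[final,3p]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz}
\tikzset{gp/.style={thick,<->,>=stealth},ray/.style={red,thick,dotted}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{Claim}{Claim}
\newenvironment{cproof}{\par\textit{Proof.}\space}{\hfill$\diamondsuit$\par\medskip}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\E}{\mathcal{E}}

\begin{document}
\begin{frontmatter}

\title{CPG graphs: Recognition is hard for planar graphs of small degree\\ and any number of bends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is CPG if it is the contact graph of interiorly disjoint paths on a grid, and $B_k$-CPG if at most $k$ bends per path suffice. Champseix, Galby, Munaro and Ries proved that recognizing planar $B_k$-CPG graphs is $\NP$-complete for $k\geq 3$. Sun, Xu and Yang recently did the same for $k=0$ and $k=1$, with maximum degree $8$ and $11$ respectively, leaving the case $k=2$ open.

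We show that the problem is $\NP$-complete for every $k\geq 0$, already for planar graphs of maximum degree $5$. Our main result is that, among such graphs, it is $\NP$-hard to tell those that are $B_1$-CPG from those that are not CPG at all. The degree bound in this result is optimal, since every planar graph of maximum degree $4$ is $B_4$-CPG. For $k=0$, we prove $\NP$-completeness even for triangle-free planar graphs of maximum degree $4$.
\end{abstract}

\begin{keyword} CPG graphs \sep Planar graphs \sep Bounded degree \sep Recognition \sep $\NP$-hardness \end{keyword}
\end{frontmatter}

\section{Introduction}

Golumbic et al.~\cite{golumbic} and Asinowski et al.~\cite{asinowski} began the study of graphs whose vertices are paths on a grid, with adjacency given by a common grid-edge (EPG graphs) or a common grid-point (VPG graphs). In both models, the main measure of a representation is the number of \textit{bends} per path.

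Requiring that paths touch without crossing or overlapping leads to \textit{Contact graphs of Paths on a Grid} (\textit{CPG graphs}), investigated by Deniz et al.~\cite{cpg}. A \textit{CPG representation} of a graph $G$ assigns a grid path $P_u$ to each vertex $u$, so that no point is interior to two paths, and $P_u$ meets $P_w$ exactly when $uw$ is an edge. If no path has more than $k$ bends, we speak of a \textit{$k$-bend representation} and call $G$ a \textit{$B_k$-CPG graph}. Bipartite planar graphs are $B_0$-CPG \cite{planbip} and triangle-free planar graphs are $B_1$-CPG \cite{chaplick}. On the other hand, some planar graphs are not CPG \cite{cpg}, and the classes $B_k$-CPG remain pairwise distinct when restricted to planar graphs \cite{CGMR}.

The complexity of \textsc{Recognition} has been determined in several steps. Deniz et al.~\cite{cpg} showed $\NP$-completeness for $B_0$-CPG graphs. Champseix et al.~\cite{CGMR}, adapting a reduction of Hlin\v{e}n\'y~\cite{hlineny} for contact graphs of curves, showed it for CPG graphs and for $B_k$-CPG graphs with $k\geq1$. For planar inputs, they proved that it is $\NP$-hard to distinguish $B_3$-CPG graphs from non-CPG graphs, using instances with vertices of degree $8$, and they asked about $k\leq2$. Sun et al.~\cite{sun} recently settled $k=0$ for planar graphs of maximum degree $8$, and $k=1$ for planar graphs of maximum degree $11$. The case $k=2$ remained open.

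In Section~\ref{sec:rec}, we settle this last case and strengthen all the others. We prove that it is $\NP$-hard to distinguish $B_1$-CPG graphs from non-CPG graphs among planar graphs of maximum degree at most $5$ (Theorem~\ref{thm:main}). Thus every class between $B_1$-CPG and CPG is $\NP$-hard to recognize on these inputs. We also prove that recognizing $B_0$-CPG graphs is $\NP$-complete for triangle-free planar graphs of maximum degree at most $4$ (Theorem~\ref{thm:zero}). The situation for planar inputs is summarized below.

\begin{center}
\begin{tabular}{lll}
\hline
Class & Previous hardness result & This paper\\
\hline
$B_0$-CPG & degree $8$ \cite{sun} & degree $4$, triangle-free\\
$B_1$-CPG & degree $11$ \cite{sun} & degree $5$\\
$B_2$-CPG & open & degree $5$\\
$B_3$-CPG & degree $8$ \cite{CGMR} & degree $5$\\
$B_k$-CPG ($k\geq4$), CPG & degree $8$ \cite{CGMR} & degree $5$ (optimal)\\
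\hline
\end{tabular}
\end{center}

The optimality in the last row is shown in Section~\ref{sec:planar}, where we deduce from results of Aerts and Felsner~\cite{aerts} and of Biedl and Kant~\cite{biedl} that planar graphs of maximum degree at most $4$ are $B_4$-CPG.

The architecture of our reduction comes from \cite{hlineny,CGMR}: endpoints of paths are treated as a scarce resource, absorbed by \textit{end-eating graphs} and passed from variables to clauses along connectors. Vertices of degree $3$ in triangular faces were used in \cite{cpg} to obtain planar non-CPG graphs, and copies of $K_4$ were used in \cite{sun} to occupy endpoints in $0$-bend representations. What is new here are the end-eating graphs and the variable gadgets. In particular, we construct a planar end-eating graph that can be drawn with one bend per path, yet absorbs an endpoint however many bends are allowed.

\section{Preliminaries}\label{sec:prel}

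All graphs are finite and simple. A graph is \textit{diamond-free} if each of its edges lies in exactly one maximal clique. An \textit{orthogonal drawing} is a crossing-free drawing in which vertices are points and edges are polygonal arcs made of horizontal and vertical segments. We use the following two results.

\begin{theorem}[Biedl and Kant \cite{biedl}]\label{thm:BK}
Every connected planar graph of maximum degree at most $4$, other than the octahedron, has an orthogonal drawing with at most two bends per edge.
\end{theorem}

\begin{theorem}[Aerts and Felsner \cite{aerts}]\label{thm:AF}
If $G$ is planar and every nonempty set $W\subseteq V(G)$ spans at most $2|W|-1$ edges, then $G$ is $B_4$-CPG.
\end{theorem}

A path has positive length and is described by listing its endpoints and bend-points in order. We write $(x,y)$ with $x$ the horizontal coordinate, and we allow rational coordinates, since the grid can be refined. A path uses one of the four grid directions at an endpoint and two at an interior point, and distinct paths never use the same direction at the same point. A \textit{contact point} is a point on at least two paths. An endpoint is \textit{free} if it is not a contact point.

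\begin{observation}\label{obs:planar}
Suppose that every contact point of a representation of $G$ lies either on exactly two paths, or on four paths one of which has no other contact point. Then $G$ is planar.
\end{observation}

\begin{proof}
At a point of the first kind, shorten a path ending there and draw an edge across the gap. At a point of the second kind, delete the path with no other contact point and shorten the other three. Join their ends by a small triangle, and draw the deleted vertex inside it, adjacent to the three corners. The paths are now disjoint, and contracting each of them gives a plane drawing of $G$.
\end{proof}

Fix a CPG representation of a diamond-free graph $G$. A \textit{cell} is a maximal clique with at least two vertices, and an edge that is itself a cell is \textit{plain}. For a cell $Q$ and $u\in Q$, let $\lambda(u,Q)$ be the number of endpoints of $P_u$ that lie on some $P_w$ with $w\in Q\setminus\{u\}$. We say that $u$ \textit{pays for} $Q$ if $\lambda(u,Q)\geq1$, and we put $\lambda(Q)=\sum_{u\in Q}\lambda(u,Q)$. The paths through a contact point form a clique, which lies in a unique cell. Hence no endpoint is counted for two cells. Moreover, of two paths that meet at a point, at least one ends there. This gives the following.

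\begin{observation}\label{obs:budget}
For every vertex $u$, we have $\sum_{Q\ni u}\lambda(u,Q)\leq2$. Every plain edge is paid for by at least one of its two vertices.
\end{observation}

\section{Planar CPG graphs}\label{sec:planar}

We first show that planar graphs of maximum degree at most $4$ pose no difficulty once four bends are available.

\begin{theorem}\label{thm:four}
Every planar graph of maximum degree at most $4$ is $B_4$-CPG.
\end{theorem}

\begin{proof}
We may assume that the graph $G$ is connected. A nonempty set $W$ spanning $2|W|$ edges would induce a $4$-regular component. So if $G$ is not $4$-regular, Theorem~\ref{thm:AF} applies. If $G$ is the octahedron, then it is the line graph of $K_4$, and the edges of a drawing of $K_4$ given by Theorem~\ref{thm:BK} form a $2$-bend representation of $G$.

In the remaining case, take a drawing of $G$ given by Theorem~\ref{thm:BK}. All degrees are even, so the faces can be properly colored black and white. Orient each edge so that its black face is on its left. At each vertex $u$, the two outgoing edges then leave in opposite directions, and their union is a path $P_u$ with at most four bends. These paths are interiorly disjoint and represent all edges of $G$. The only unwanted contacts are those between the two paths that end at a vertex $u$, on opposite sides of $P_u$.

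We remove these contacts one at a time, by a shift like the one used in \cite[Section~5]{CGMR}. Say that $P_u$ is horizontal at $u$. Let $\varepsilon>0$ be smaller than every positive difference between abscissas of endpoints and bend-points. Move by $\varepsilon$ to the right all endpoints and bend-points lying vertically above $u$, together with the endpoint at $u$ of the path arriving from above. That endpoint slides along $P_u$, so the unwanted contact at $u$ disappears. All other contacts are preserved, and no contact or bend is created.
\end{proof}

\section{Recognition}\label{sec:rec}

For each fixed $k$, recognizing $B_k$-CPG graphs is in $\NP$, and so is recognizing CPG graphs \cite[Section~4]{CGMR}. We therefore only deal with hardness. We give two reductions in parallel, indexed by $i\in\{0,1\}$. The first concerns $0$-bend representations, while the second must withstand arbitrary ones. Accordingly, we call a representation \textit{$0$-admissible} if it has no bends, and we call every CPG representation \textit{$1$-admissible}. Each reduction rests on one of the next two lemmas.

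\begin{lemma}\label{lem:straight}
In a $0$-bend representation of a triangle-free graph, the following hold.
\begin{itemize}
\item[(a)] If $uw$ is an edge and $P_u$ is parallel to $P_w$, then both $u$ and $w$ pay for $uw$.
\item[(b)] The paths of a $4$-cycle are alternately horizontal and vertical.
\end{itemize}
\end{lemma}

\begin{proof}
Parallel segments that meet without overlapping have a common endpoint, which gives (a). For (b), the cycle is induced, so its four contact points are distinct and the portions of its paths between them form a simple closed polygon. An axis-parallel polygon has at least four corners, so each of the four contact points is a corner.
\end{proof}

\begin{lemma}\label{lem:K4}
Let $Q$ be a cell of size $4$ in a diamond-free graph. In any CPG representation, either every vertex of $Q$ pays for $Q$, or $\lambda(Q)\geq5$. In particular, any three vertices of $Q$ contribute at least $3$ to $\lambda(Q)$.
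\end{lemma}

\begin{proof}
If some point lies on all four paths, then each of them uses only one direction there, and so all four vertices pay for $Q$.

Otherwise, choose one common point for each of the six pairs of paths. A point chosen for exactly one pair is an endpoint of at least one path of $Q$. A point chosen for two or three pairs lies on three paths of $Q$, and is an endpoint of at least two of them. No point is chosen for more than three pairs. At most one point is chosen for three pairs, because any two triangles of $K_4$ share an edge. Hence $\lambda(Q)\geq 6-1=5$.

The last statement follows, since the fourth vertex contributes at most $2$.
\end{proof}

We construct the end-eating graphs in Section~\ref{sec:eat} and use them in Section~\ref{sec:red}.

\subsection{The end-eating graphs}\label{sec:eat}

We define two graphs $\E_0$ and $\E_1$, each with a \textit{root} $v$, by giving a representation of each (see Figure~\ref{fig:eat}). To \textit{attach} $\E_i$ to a vertex $t$ is to add a new copy of $\E_i$ and the single edge $tv$.

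The graph $\E_0$ is the contact graph of the following $20$ segments, where signs are read consistently within each entry and its list of neighbors. Its root is $v$.

\begin{center}
\begin{tabular}{lll|lll}
\hline
Vertex & Path & Neighbors & Vertex & Path & Neighbors\\
\hline
$v$ & $(-2,5),(2,5)$ & $x^+,x^-$ & $z^\pm$ & $(\pm2,6),(\pm2,8)$ & $x^\pm,s_7^\pm,s_8^\pm$\\
$w$ & $(-2,4),(2,4)$ & $x^+,x^-,r^+,r^-$ & $r^\pm$ & $(\pm1,2),(\pm1,4)$ & $w,w'$\\
$w'$ & $(-2,2),(2,2)$ & $y^+,y^-,r^+,r^-$ & $q^\pm$ & $(\pm3,0),(\pm3,8)$ & $w'',s_1^\pm,s_7^\pm,s_8^\pm$\\
$w''$ & $(-3,0),(3,0)$ & $y^+,y^-,q^+,q^-$ & $s_1^\pm$ & $(\pm2,1),(\pm3,1)$ & $y^\pm,q^\pm$\\
$x^\pm$ & $(\pm2,3),(\pm2,6)$ & $v,w,y^\pm,z^\pm$ & $s_7^\pm$ & $(\pm2,7),(\pm3,7)$ & $z^\pm,q^\pm$\\
$y^\pm$ & $(\pm2,0),(\pm2,3)$ & $x^\pm,w',w'',s_1^\pm$ & $s_8^\pm$ & $(\pm2,8),(\pm3,8)$ & $z^\pm,q^\pm$\\
\hline
\end{tabular}
\end{center}

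Every contact point lies on exactly two paths, so $\E_0$ is planar by Observation~\ref{obs:planar}. The only edges between parallel segments are $x^\pm y^\pm$ and $x^\pm z^\pm$. None of them lies in a triangle, so $\E_0$ is triangle-free. Its maximum degree is $4$ and its root has degree $2$.

The graph $\E_1$ is the contact graph of $56$ paths, indexed by $j\in\mathbb{Z}_4$. The paths of index $j+1$ are the images of those of index $j$ under the rotation $(x,y)\mapsto(y,-x)$. Those of index $0$ are the three \textit{stubs}
\[
s_0\colon (-4,7),(-4,8),\qquad s'_0\colon(-2,4),(-3,4),\qquad s''_0\colon(0,3),(1,3),
\]
and the eleven \textit{main} paths below. The root is $v=a_0$.

\begin{center}
\begin{tabular}{llll}
\hline
Vertex & Path & Ends in the interior of & Its interior contains an end of\\
\hline
$a_0$ & $(-4,7),(-7,7),(-7,1)$ & $b_3$ & \\
$b_0$ & $(-4,7),(1,7),(1,5)$ & $x_0$ & $a_1$\\
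$c_0$ & $(-4,7),(-4,2)$ & $x_3$ & $d_0$\\
\hline
$d_0$ & $(-2,4),(-2,6),(-4,6)$ & $c_0$ & $x_0$\\
$e_0$ & $(-2,4),(-2,0)$ & $h_3$ & $x_3$\\
$f_0$ & $(-2,4),(0,4)$ & $g_0$ & $y_0$\\
\hline
$g_0$ & $(0,3),(0,5)$ & $x_0$ & $f_0$\\
$h_0$ & $(0,3),(0,1)$ & $y_1$ & $e_1$\\
$m_0$ & $(0,3),(-1,3)$ & $y_0$ & \\
\hline
$x_0$ & $(-2,5),(2,5),(2,2)$ & $d_0,e_1$ & $b_0,c_1,g_0$\\
$y_0$ & $(-1,4),(-1,-1)$ & $f_0,y_3$ & $m_0,h_3,y_1$\\
\hline
\end{tabular}
\end{center}

Twelve contact points lie on four paths. They give the pairwise disjoint cliques
\[
\{a_j,b_j,c_j,s_j\},\qquad\{d_j,e_j,f_j,s'_j\},\qquad\{g_j,h_j,m_j,s''_j\}\qquad(j\in\mathbb{Z}_4),
\]
and the stubs have no other contacts. Every other contact point lies on exactly two paths. These points give the $13$ edges listed in the third column and their rotations, $52$ edges in all. The table shows that, for each of the $13$ edges, the two ends have no common neighbor. Hence $\E_1$ is diamond-free, and its cells are the twelve cliques above and $52$ plain edges between main vertices. It is planar by Observation~\ref{obs:planar}, its maximum degree is $5$, and its root has degree $4$.

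\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.62,font=\scriptsize]
\draw[gp,blue] (-2,5)--(2,5); \draw[gp] (-2,4)--(2,4);
\draw[gp] (-2,2)--(2,2); \draw[gp] (-3,0)--(3,0);
\foreach \s in {-1,1}{\begin{scope}[xscale=\s]
\draw[gp] (2,3)--(2,6); \draw[gp] (2,0)--(2,3); \draw[gp] (2,6)--(2,8);
\draw[gp] (1,2)--(1,4); \draw[gp] (3,0)--(3,8);
\foreach \j in {1,7,8}{\draw[gp] (2,\j)--(3,\j);}
\end{scope}}
\draw[ray] (0,5)--(0,9);
\node at (-1,5.3){$v$}; \node at (0,4.3){$w$}; \node at (0,2.3){$w'$}; \node at (0,.3){$w''$};
\node at (2.45,4.5){$x^+$}; \node at (1.6,1.2){$y^+$}; \node at (1.6,7.2){$z^+$};
\node at (.6,3){$r^+$}; \node at (3.45,4){$q^+$};
\end{tikzpicture}
\hspace{1.2cm}
\begin{tikzpicture}[scale=.46,font=\scriptsize]
\foreach \r/\col in {0/blue,-90/black,-180/black,-270/black}{
\begin{scope}[rotate=\r,color=\col]
\draw[gp] (-4,7)--(-7,7)--(-7,1); \draw[gp] (-4,7)--(1,7)--(1,5); \draw[gp] (-4,7)--(-4,2);
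\draw[gp] (-2,4)--(-2,6)--(-4,6); \draw[gp] (-2,4)--(-2,0); \draw[gp] (-2,4)--(0,4);
\draw[gp] (0,3)--(0,5); \draw[gp] (0,3)--(0,1); \draw[gp] (0,3)--(-1,3);
\draw[gp] (-2,5)--(2,5)--(2,2); \draw[gp] (-1,4)--(-1,-1);
\draw[gp,gray] (-4,7)--(-4,8); \draw[gp,gray] (-2,4)--(-3,4); \draw[gp,gray] (0,3)--(1,3);
\end{scope}}
\draw[ray] (-7,4)--(-9,4);
\node at (-6.4,5){$a_0$}; \node at (-1,7.4){$b_0$}; \node at (-4.5,4.5){$c_0$};
\node at (-3,5.5){$d_0$}; \node at (-2.5,2.9){$e_0$}; \node at (2.5,5.2){$x_0$};
\end{tikzpicture}
\caption{The representations of $\E_0$ (left) and $\E_1$ (right). Arrowheads mark endpoints. On the right, the stubs are gray and the main paths of index $0$ are blue. The dotted half-lines are used in Lemma~\ref{lem:glue}.}
\label{fig:eat}
\end{figure}

\begin{lemma}\label{lem:eat}
Let $G$ be diamond-free, and triangle-free if $i=0$. If $\E_i$ is attached to a vertex $t$ in $G$, then $t$ pays for the edge $tv$ in every $i$-admissible representation of $G$.
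\end{lemma}

\begin{proof}
The edge $tv$ is plain. By Observation~\ref{obs:budget}, it is enough to show that both endpoints of $P_v$ are counted for cells inside the copy of $\E_i$.

Let $i=0$ and say that $P_v$ is horizontal. Apply Lemma~\ref{lem:straight}(b) successively to the $4$-cycles
\[
v\,x^+w\,x^-,\qquad w\,r^+w'r^-,\qquad w'y^+w''y^-,\qquad w''y^\pm s_1^\pm q^\pm,\qquad q^\pm s_7^\pm z^\pm s_8^\pm .
\]
We find that the paths of $w,w',w''$ are horizontal and those of $x^\pm,y^\pm,q^\pm,z^\pm$ are vertical. By Lemma~\ref{lem:straight}(a), $x^\pm$ pays for both $x^\pm y^\pm$ and $x^\pm z^\pm$, so it cannot pay for $x^\pm v$. Therefore $v$ pays for both $vx^+$ and $vx^-$.

Let $i=1$. The main vertices contribute at least $1$ to each of the $52$ plain edges of $\E_1$. By Lemma~\ref{lem:K4}, they contribute at least $3$ to each of the twelve cells of size $4$. This makes at least $52+36=88$ endpoints, and the $44$ main paths have exactly $88$. So every endpoint of a main path, and in particular of $P_v$, is counted for a cell of $\E_1$.
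\end{proof}

Conversely, a free endpoint is all that $\E_i$ needs. The gluing argument is that of \cite[Section~2]{sun}.

\begin{lemma}\label{lem:glue}
Suppose that $P_t$ has a free endpoint $q$ in an $i$-bend representation of a graph $G$. By adding paths in an arbitrarily small neighborhood of $q$, we can obtain an $i$-bend representation of $G$ with $\E_i$ attached to $t$.
\end{lemma}

\begin{proof}
Consider the upward half-line from $(0,5)$ for $\E_0$, and the leftward half-line from $(-7,4)$ for $\E_1$. In each case it meets the given $i$-bend representation only at its origin, which lies on $P_v$ and on no other path. Take a disc around $q$ that meets only the final segment of $P_t$. Place in it a scaled and rotated copy of the representation, so that the half-line starts at $q$ and runs along this segment.
\end{proof}

\subsection{The reduction}\label{sec:red}

The \textit{incidence graph} $H$ of a CNF formula $\Phi$ joins each variable to the clauses in which it occurs. Satisfiability is $\NP$-complete when $H$ is planar, every clause has at most three literals, and every variable occurs in exactly three clauses \cite{dahlhaus}. We repeatedly delete any variable that occurs with only one sign, together with its clauses, and then negate variables where necessary. Thus we may assume that each variable has exactly one negated occurrence and one or two positive occurrences.

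The \textit{variable gadget} $V^i$ has two \textit{positive terminals} $p_1,p_2$ and one \textit{negative terminal} $n$.
\begin{itemize}
\item $V^0$ consists of the cycle $n\,u_1\,p_1\,u_2\,u_3\,u_4\,p_2\,u_5$ and the chord $nu_3$. One copy of $\E_0$ is attached to each of $u_1$ and $u_2$, and two copies are attached to $u_5$.
\item $V^1$ consists of a clique $\{p_1,p_2,n,u\}$. One copy of $\E_1$ is attached to each of $n$ and $u$.
\end{itemize}
The \textit{clause gadget} of a clause $c$ is a single vertex $o_c$ with $3-|c|$ copies of $\E_i$ attached.

Let $m\geq 2$ be the absolute constant of Lemma~\ref{lem:route} below, and put $\ell=2m-1$. The graph $G_i(\Phi)$ has one copy of $V^i$ for each variable and one clause gadget for each clause. For each occurrence of a variable $x$ in a clause $c$, we choose a terminal $t$ of the gadget of $x$ with the sign of that occurrence, using no terminal twice. We then add a \textit{connector}: a path $t\,w_1\cdots w_\ell\,o_c$ with new inner vertices, and one copy of $\E_i$ attached to each $w_j$.

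The graph $G_i(\Phi)$ has size linear in that of $\Phi$. It is planar, because $H$ is planar, each variable gadget can be drawn with its three terminals on the outer face in either cyclic order, and the planar graphs $\E_i$ are attached by bridges. The graph $G_0(\Phi)$ is triangle-free and has maximum degree at most $4$. The graph $G_1(\Phi)$ is diamond-free and has maximum degree at most $5$.

Given a representation of $G_i(\Phi)$, we say that a terminal \textit{emits} if it has a connector and pays for the first edge of that connector.

\begin{Claim}\label{cl:var}
In an $i$-admissible representation of $G_i(\Phi)$, if the negative terminal of a variable gadget emits, then neither of its positive terminals does.
\end{Claim}

\begin{cproof}
Suppose that $n$ emits. We use Observation~\ref{obs:budget} and Lemma~\ref{lem:eat} throughout.

Let $i=1$ and $Q=\{p_1,p_2,n,u\}$. The vertex $n$ pays for its connector edge and for the edge to its end-eating graph, so $\lambda(n,Q)=0$. Hence $\lambda(Q)\geq5$ by Lemma~\ref{lem:K4}. Since $\lambda(u,Q)\leq1$, we get $\lambda(p_1,Q)=\lambda(p_2,Q)=2$, and neither $p_1$ nor $p_2$ emits.

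Let $i=0$. Both endpoints of $P_{u_5}$ are taken by end-eating graphs, so $n$ pays for $nu_5$. As $n$ also emits, it does not pay for $nu_3$. By Lemma~\ref{lem:straight}(a), $P_n$ and $P_{u_3}$ are perpendicular. Each of the odd cycles $n\,u_1p_1u_2u_3$ and $n\,u_3u_4p_2u_5$ has an edge whose two paths are parallel. These two edges are distinct, as the cycles share only $nu_3$, and each is paid for by both of its vertices. So the nine edges among $p_1,p_2,n,u_1,\dots,u_5$ take at least $11$ of the $16$ endpoints of these eight paths. The end-eating graphs take four more, and the connector of $n$ takes the last one. Thus neither $p_1$ nor $p_2$ emits.
\end{cproof}

\begin{Claim}\label{cl:clause}
In an $i$-admissible representation of $G_i(\Phi)$, every clause gadget is joined by a connector to a terminal that emits.
\end{Claim}

\begin{cproof}
The vertex $o_c$ is incident with three plain edges, so there is one for which it does not pay. By Lemma~\ref{lem:eat}, this is the last edge of a connector $t\,w_1\cdots w_\ell\,o_c$, and $w_\ell$ pays for it. Each $w_j$ pays for the edge to its end-eating graph, and hence for at most one edge of the connector. It follows in turn that $w_{\ell-1}$ pays for $w_{\ell-1}w_\ell$, and so on, until $t$ pays for $tw_1$.
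\end{cproof}

We now prepare the construction of a representation from a satisfying assignment. A \textit{layout} of a gadget is an $i$-bend representation of the gadget without its end-eating graphs, together with three \textit{ports}. A port is a point of a path from which a half-line is issued, and it is of one of two kinds.
\begin{itemize}
\item An \textit{active} port is a free endpoint of a horizontal segment, and its half-line prolongs this segment.
\item A \textit{passive} port is an interior point of a horizontal segment, lying on no other path, and its half-line is vertical.
\end{itemize}
The three half-lines must be pairwise disjoint and must meet the paths only at their origins.

The layout of a clause gadget is a horizontal segment, with an active port at each end and a passive port in the middle. Each variable gadget has the two layouts given below, with one port on each terminal. Arrows indicate the directions of the half-lines.

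\begin{center}
\begin{tabular}{ll|ll|ll}
\hline
 & & TRUE layout & Port & FALSE layout & Port\\
\hline
$V^0$ & $p_1$ & $(-1,2),(3,2)$ & $(-1,2)\leftarrow$ & $(-3,2),(-1,2)$ & $(-2,2)\uparrow$\\
 & $p_2$ & $(-1,-2),(5,-2)$ & $(-1,-2)\leftarrow$ & $(2,1),(4,1)$ & $(3,1)\uparrow$\\
 & $n$ & $(2,0),(5,0)$ & $(4,0)\uparrow$ & $(-4,0),(4,0)$ & $(-4,0)\leftarrow$\\
 & $u_1$ & $(3,0),\mathbf{(3,3)}$ & & $(-3,0),\mathbf{(-3,3)}$ & \\
 & $u_2$ & $\mathbf{(0,-1)},(0,2)$ & & $(-1,2),\mathbf{(1,2)}$ & \\
 & $u_3$ & $(0,0),(2,0)$ & & $(0,0),(0,2)$ & \\
 & $u_4$ & $(1,-2),(1,0)$ & & $(0,1),(2,1)$ & \\
 & $u_5$ & $\mathbf{(5,-3)},\mathbf{(5,1)}$ & & $\mathbf{(4,-1)},\mathbf{(4,2)}$ & \\
\hline
$V^1$ & $p_1$ & $(0,0),(-1,0)$ & $(-1,0)\leftarrow$ & $(0,0),(-2,0),(-2,-1)$ & $(-1,0)\uparrow$\\
 & $p_2$ & $(0,0),(1,0)$ & $(1,0)\rightarrow$ & $(0,0),(2,0),(2,-1)$ & $(1,0)\uparrow$\\
 & $n$ & $(0,0),(0,-1),\mathbf{(2,-1)}$ & $(1,-1)\downarrow$ & $\mathbf{(-3,-1)},(3,-1)$ & $(3,-1)\rightarrow$\\
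 & $u$ & $(0,0),\mathbf{(0,1)}$ & & $(0,-1),\mathbf{(0,1)}$ & \\
\hline
\end{tabular}
\end{center}

In a TRUE layout the ports of the positive terminals are active, and in a FALSE layout the port of the negative terminal is active. The points in bold are free endpoints other than ports, one for each end-eating graph of the gadget.

\begin{lemma}\label{lem:route}
There is an absolute constant $m\geq2$ with the following property. Choose one of the layouts above for every vertex of $H$, and assign distinct ports of that layout to the incident edges. Then scaled copies of the layouts, possibly reflected in a vertical line, can be placed disjointly in the plane so that the two ports of each edge of $H$ are joined by a grid path, called its \textup{route}, and:
\begin{itemize}
\item[(a)] the routes are pairwise disjoint and meet the layouts only at their ends;
\item[(b)] each route leaves its two ports in the directions of their half-lines;
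\item[(c)] each route has exactly $m$ vertical segments.
\end{itemize}
\end{lemma}

\begin{proof}
The graph $H$ is planar of maximum degree at most $3$, so by Theorem~\ref{thm:BK} it has an orthogonal drawing with at most two bends per edge. Erase a small square centered at each vertex. The incident edges now end at the midpoints of at most three sides of the square.

Place the layout of the vertex in a smaller concentric square, and follow the half-lines of the assigned ports to the boundary of that square. Three objects have only two cyclic orders, and a reflection exchanges them. So, after reflecting the layout if necessary, the points reached have the same cyclic order as the corresponding midpoints. They can then be joined to these midpoints by disjoint axis-parallel polygonal arcs in the annulus between the two squares.

Up to scaling, there are only finitely many configurations, each consisting of a layout and an assignment of some of its ports to sides. Fix one solution for each. This gives routes that satisfy (a) and (b) and whose number of segments is bounded by an absolute constant. By inserting a small rectangular detour where needed, we may assume that every route has a bend. Let $m\geq2$ be an absolute bound on the resulting number of vertical segments. Replacing a bend by a sufficiently small staircase with three bends adds exactly one vertical segment and preserves (a) and (b). Repeating this operation gives (c).
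\end{proof}

We can now relate the representations of $G_i(\Phi)$ to the satisfiability of $\Phi$.

\begin{lemma}\label{lem:key}
Let $i\in\{0,1\}$. If $\Phi$ is satisfiable, then $G_i(\Phi)$ is $B_i$-CPG. If $\Phi$ is not satisfiable, then $G_i(\Phi)$ has no $i$-admissible representation.
\end{lemma}

\begin{proof}
Suppose first that $G_i(\Phi)$ has an $i$-admissible representation. Set a variable to TRUE if one of its positive terminals emits, and to FALSE otherwise. By Claim~\ref{cl:clause}, each clause is joined to a terminal that emits. If this terminal is positive, its variable is TRUE. If it is negative, its variable is FALSE by Claim~\ref{cl:var}. In both cases the clause is satisfied.

Conversely, fix a satisfying assignment, and give each variable the layout named after its value. To each occurrence, assign the port of its terminal. In each clause, assign the passive port to one true literal and active ports to the other literals. The terminal of a true literal has an active port, so every edge of $H$ receives at least one active port. Apply Lemma~\ref{lem:route}.

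Consider a route, and direct it so that it starts at an active port. At an active port, the end segment of the route is horizontal and prolongs the path carrying the port. We add this segment to that path, which creates no bend. At a passive port, the end segment of the route is vertical. What remains of the route is therefore a sequence of $2m-1=\ell$ segments, of which the first and the last are vertical. Each of them begins at a bend of the route. Prolong each slightly backwards, beyond that bend.

Now the path carrying the initial port ends on the first segment, each segment ends on the next, and the last segment ends on the path carrying the final port. If the prolongations are short enough, no other contact arises. So the $\ell$ segments represent the inner vertices of the connector, and each of them has a free endpoint.

Doing this for all routes gives an $i$-bend representation of $G_i(\Phi)$ without its end-eating graphs. A separate free endpoint is available for each of them: the bold points in the variable gadgets, the $3-|c|$ unassigned active ports of each $o_c$, and the prolonged ends in the connectors. Lemma~\ref{lem:glue} completes the representation.
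\end{proof}

Taking $i=1$ in Lemma~\ref{lem:key} gives our main result.

\begin{theorem}\label{thm:main}
Given a planar graph of maximum degree at most $5$, it is $\NP$-hard to distinguish the case where it is $B_1$-CPG from the case where it is not CPG. Consequently, every class that contains $B_1$-CPG and is contained in CPG is $\NP$-hard to recognize among planar graphs of maximum degree at most $5$.
\end{theorem}

Taking $i=0$ gives the following. Its instances are all $B_1$-CPG by \cite{chaplick}.

\begin{theorem}\label{thm:zero}
Recognizing $B_0$-CPG graphs is $\NP$-complete for triangle-free planar graphs of maximum degree at most $4$.
\end{theorem}

Together with Theorem~\ref{thm:four}, these results cover every number of bends.

\begin{corollary}\label{cor:all}
For every $k\geq0$, recognizing $B_k$-CPG graphs is $\NP$-complete for planar graphs of maximum degree at most $5$, and so is recognizing CPG graphs. For CPG graphs, and for $B_k$-CPG graphs with $k\geq4$, the problem becomes trivial if $5$ is replaced by $4$.
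\end{corollary}

Finally, knowing that one bend suffices does not help in finding a representation, even with many bends.

\begin{corollary}
Unless $\mathsf{P}=\NP$, no polynomial-time algorithm computes a CPG representation, with any number of bends, of every planar $B_1$-CPG graph of maximum degree at most $5$.
\end{corollary}

\begin{proof}
Run such an algorithm on $G_1(\Phi)$ for its allotted time, and check whether the output is a CPG representation of $G_1(\Phi)$. By Lemma~\ref{lem:key}, this is the case exactly when $\Phi$ is satisfiable.
\end{proof}

\section{Concluding remarks}

Recognition of planar $B_k$-CPG graphs is now known to be $\NP$-complete for all $k\geq0$, which completes the answer to the question of Champseix et al.~\cite{CGMR}. For $k\geq4$, the problem becomes hard exactly at maximum degree $5$. We do not know its complexity for planar graphs of maximum degree $4$ when $1\leq k\leq3$, or for subcubic planar graphs when $k=0$. It would also be interesting to know whether $B_1$-CPG can be replaced by $B_0$-CPG in Theorem~\ref{thm:main}.

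\end{document}
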